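# Sharp regularity constants and fast times of SLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\eta$ be SLE in its natural parametrization, let $d$ be its dimension, and put $q=d/(d-1)$. We prove that $\mathbb P(|\eta(1)|\ge u)=\exp(-(\lambda+o(1))u^q)$ for a constant $\lambda\in(0,\infty)$. We then identify the four constants in the regularity theorems of Holden and Yuan. The constants in the modulus of continuity and in both laws of the iterated logarithm equal $\lambda^{-1/q}$, and the variation constant equals $\lambda^{1-d}$. The set of $a$-fast times has Hausdorff dimension $1-\lambda a^q$, which proves their conjecture. The results hold for every $\kappa$, for both ordinary and space-filling SLE.

## 1. Introduction

Throughout, $\eta:\mathbb R\to\mathbb C$, with $\eta(0)=0$, is one of the following curves from $\infty$ to $\infty$.

* **Case I.** Two-sided whole-plane SLE$_\kappa$, $0<\kappa<8$, parametrized by $d$-dimensional Minkowski content, where $d=1+\kappa/8$.
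* **Case II.** Whole-plane space-filling SLE$_\kappa$, $\kappa>4$, parametrized by area, with $d=2$. This includes two-sided whole-plane SLE$_8$.

Put $q=d/(d-1)$, $\log^*x=\max(1,\log x)$ and $\psi(x)=x^d(\log^*\log^*(1/x))^{1-d}$.

### Previous results

The optimal Hölder exponent $1/d$ was studied in [Z2, GHM]. Holden and Yuan [HY] proved that
$$e^{-Cu^q}\le \mathbb P(\operatorname{diam}\eta[0,1]\ge u)\le Ce^{-cu^q},\qquad u\ge1. \tag{1.1}$$
Their main results, Theorems 1.1–1.3, give deterministic constants $c_0,c_1,c_2,c_3\in(0,\infty)$ such that almost surely, for every nontrivial bounded interval $I$,
$$\lim_{\delta\downarrow0}\ \sup_{\substack{t_0<\dots<t_n\text{ in }I\\ t_{i+1}-t_i<\delta}}\ \sum_i\psi(|\eta(t_{i+1})-\eta(t_i)|)=c_0|I|, \tag{1.2}$$
$$\lim_{\delta\downarrow0}\ \sup_{s,t\in I,\ 0<t-s<\delta}\frac{|\eta(t)-\eta(s)|}{(t-s)^{1/d}(\log\frac1{t-s})^{1/q}}=c_1, \tag{1.3}$$
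$$\limsup_{t\downarrow0}\frac{|\eta(t)|}{t^{1/d}(\log|\log t|)^{1/q}}=c_2,\qquad \limsup_{t\to\infty}\frac{|\eta(t)|}{t^{1/d}(\log|\log t|)^{1/q}}=c_3. \tag{1.4}$$
These constants come from zero–one laws and are not identified there.

Define
$$\Lambda(t)=\limsup_{s\downarrow0}\frac{|\eta(t+s)-\eta(t)|}{s^{1/d}(\log\frac1s)^{1/q}},$$
and call $t$ an *$a$-fast time* if $\Lambda(t)\ge a$. Remark 1.5 of [HY] states that their methods bound the dimension of the set of $a$-fast times between $1/d-Ca^q$ and $1-ca^q$. It conjectures that the dimension is exactly $1-\mathrm{const}\cdot a^q$, as it is for Brownian motion [OT].

More recent work treats the exact Hausdorff gauge [O, Z3], uniform dimension transformation [Z4], and the upper tail of the Minkowski content [Z5]. The questions above depend on the lower tail of the content. To my knowledge, the results of [HY] are the best known for them.

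### New results

Let $\tau_r=\inf\{t\ge0:|\eta(t)|=r\}$ and $Z(r)=\mathbb E e^{-\tau_r}$.

**Theorem 1 (sharp tail).** The limit $m=-\lim_{r\to\infty}r^{-1}\log Z(r)$ exists in $(0,\infty)$. Put
$$\lambda=(d-1)(m/d)^q. \tag{1.5}$$
If $X$ is any of $|\eta(1)|$, $\max_{[0,1]}|\eta|$ and $\operatorname{diam}\eta[0,1]$, then
$$\lim_{u\to\infty}u^{-q}\log\mathbb P(X\ge u)=-\lambda .$$

Write $c_*=\lambda^{-1/q}$.

**Theorem 2 (sharp constants).** In (1.2)–(1.4),
$$c_1=c_2=c_3=c_*,\qquad c_0=c_*^d .$$

**Theorem 3 (fast times).** Almost surely, for every nontrivial interval $I$ we have $\max_I\Lambda=c_*$ and
$$\dim_H\{t\in I:\Lambda(t)\ge a\}=1-(a/c_*)^q\qquad\text{for all }a\in(0,c_*].$$
For each fixed $a\in(0,c_*]$, the set $\{t\in I:\Lambda(t)=a\}$ almost surely has the same dimension.

We do not obtain a closed formula for $m$ in terms of $\kappa$.

The results pass to chordal SLE in any simply connected domain. Such a curve is a conformal image $\phi\circ\eta$ of a piece of $\eta$, with clock $\int|\phi'(\eta(t))|^d\,dt$. Away from the boundary this transformation preserves $\Lambda$, the limit (1.3), and dimensions of sets of times. So (1.3), with constant $c_*$, and Theorem 3 hold on every compact time interval on which the curve avoids the boundary. In analytic domains, Theorem 2 and [HY, Theorem 1.8] show that the fine $\psi$-variation of chordal SLE is $c_*^d$ times its Minkowski content.

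### Method

The iteration in [HY] loses a constant factor at each step, which changes the exponential rate. In Case I we instead maximize a crossing weight over *all* simply connected domains. The maximum is nearly submultiplicative, so it has a rate. We then show that SLE can reproduce any near-optimal domain inside a small disc, with probability bounded below independently of that domain. In Case II we compare Gaussian free fields using Hölder's inequality with exponent close to one.

## 2. Preliminaries

Constants $c,C\in(0,\infty)$ may change from line to line. They may depend on $\kappa$ and on fixed auxiliary parameters, except that in the expression $C\varepsilon$ the constant depends only on $\kappa$. We write $B(z,r)$ and $\bar B(z,r)$ for open and closed discs, and $\mathbb D=B(0,1)$.

Besides (1.1), we use the following known facts in both cases.

* **(K1)** $\eta$ is self-similar of index $1/d$ and has stationary increments [Z1, Corollary 4.7], [HS, Lemma 2.3].
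* **(K2)** $\mathbb P(|\eta(t)|\le r\text{ for some }|t|\ge xr^d)\le Cx^{-c}$. This is [HY, Lemma 2.7], together with scaling and reversibility.
* **(K3)** Almost surely $\eta$ is locally Hölder of every order less than $1/d$. This follows from (1.3).

We have $e^{-r}\mathbb P(\tau_r\le r)\le Z(r)\le e^{-r}+\mathbb P(\tau_r\le r)$. Hence (1.1) and scaling give
$$e^{-Cr}\le Z(r)\le Ce^{-cr},\qquad r\ge1. \tag{2.1}$$

A *segment* of a naturally parametrized curve $\gamma$ is its restriction to an interval $[s,t]$. Its *duration* is $t-s$ and its *span* is $|\gamma(t)-\gamma(s)|$. It is *$u$-fast* if its span is at least $u(t-s)^{1/d}$.

A conformal map $\Psi$ multiplies natural time by $|\Psi'|^d$ [Z1, Lemma 2.6]. This gives the following fact.

* **(K4)** Suppose $|\Psi'/\Psi'(z_0)-1|\le\varepsilon$ on a disc. Then $\Psi$ maps each $u$-fast segment in that disc to a $(1-2\varepsilon)u$-fast segment, and multiplies its span by at least $(1-\varepsilon)|\Psi'(z_0)|$.

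### Two elementary lemmas

The first is a variant of the de Bruijn–Erdős subadditivity lemma.

**Lemma 2.1.** Let $a:(1,\infty)\to[0,\infty]$ be nondecreasing. Suppose that for all large $r$ and $\ell$,
$$a(r+\ell+5\ell^{5/6})\ge a(r)+a(\ell)-C\ell^{5/6}-\log(r+\ell).$$
Then $a(r)/r$ converges in $[0,\infty]$.

*Proof.* Put $L=\ell+5\ell^{5/6}$. For $R\in[\ell^2,\ell^4]$, iteration gives $a(R)\ge(\lfloor R/L\rfloor-1)(a(\ell)-C\ell^{5/6})$. Hence
$$a(R)/R\ge(1-C\ell^{-1/6})\,a(\ell)/\ell-C\ell^{-1/6}.$$
Apply this successively at $\ell,\ell^2,\ell^4,\dots$. The errors sum to $O(\ell^{-1/6})$, so the inequality holds for all $R\ge\ell^2$ with a larger $C$. Thus $\liminf a(R)/R\ge\limsup a(\ell)/\ell$. ∎

The second is a uniform version of de Bruijn's Tauberian theorem.

**Lemma 2.2.** Let $(X_i)$ be a family of $[0,\infty]$-valued random variables. Suppose $\sup_i\mathbb Ee^{-\ell^dX_i}=e^{-(m+o(1))\ell}$ as $\ell\to\infty$, where $0\le m<\infty$. With $\lambda$ as in (1.5),
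$$\sup_i\mathbb P(X_i\le u^{-d})=e^{-(\lambda+o(1))u^q}.$$
The upper bound in the conclusion needs only the upper bound in the hypothesis.

*Proof.* Put $v=u^q$, $\xi_i=u^dX_i$ and $f(x)=mx^{1/d}$. Taking $\ell=x^{1/d}v$ gives
$$\sup_i\mathbb Ee^{-xv\xi_i}=e^{-(f(x)+o(1))v}.$$
Markov's inequality at $x_*=(m/d)^q$ gives the upper bound, since $f(x_*)-x_*=\lambda$.

For the lower bound, fix $x>x_*$, put $y=f'(x)<1$, and let $0<\delta<1-y$. The contributions to $\mathbb Ee^{-xv\xi_i}$ from $\{\xi_i>y+\delta\}$ and $\{\xi_i<y-\delta\}$ are at most
$$e^{-(f(x-\theta)+\theta(y+\delta)+o(1))v}\quad\text{and}\quad e^{-(f(x+\theta)-\theta(y-\delta)+o(1))v}.$$
For small fixed $\theta>0$, both are exponentially smaller than $e^{-f(x)v}$. Therefore
$$\sup_i\mathbb P(\xi_i\le1)\ge e^{-(f(x)-x(y-\delta)+o(1))v}.$$
Let $\delta\downarrow0$ and then $x\downarrow x_*$. ∎

### A net of intervals

Put $\Delta(I)=|I|^{-1/d}\operatorname{diam}\eta(I)$. By (K1), it has the law of $\Delta:=\Delta([0,1])$. For $\varepsilon\in(0,1/4)$, set $\rho=(1+\varepsilon)^{-1}$ and
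$$I_{n,j}=[j\varepsilon\rho^n,\ j\varepsilon\rho^n+\rho^{n-1}],\qquad n\ge0,\ j\in\mathbb Z. \tag{2.2}$$
Every interval $J$ with $\rho^{n+1}<|J|\le\rho^n$ lies in some $I_{n,j}$, and then $|I_{n,j}|\le(1+\varepsilon)^2|J|$. Only $O(\rho^{-n})$ intervals of level $n$ meet $[0,1]$.

### The three estimates to be proved

In each case we will find $m\in[0,\infty)$ such that, with $\lambda$ given by (1.5), the following hold.

* **(A)** $Z(r)\le e^{-(m+o(1))r}$.
* **(B)** For every $\varepsilon>0$, with probability tending to one as $u\to\infty$, the curve $\eta|_{[0,1]}$ has a $u$-fast segment of span at least $e^{-(\lambda+\varepsilon)u^q/d}$.

In statements such as (B), it suffices to find a $(1-C\varepsilon)u$-fast segment and to have $C\varepsilon$ in the exponents. One then rescales $u$ and renames $\varepsilon$. We do this without further comment.

By (K3), statement (B) implies the following.

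* **(B′)** For every $\varepsilon>0$, with probability tending to one, $\eta|_{[0,1]}$ has a $u$-fast segment of duration at least $e^{-(\lambda+\varepsilon)u^q}$.

**Lemma 2.3.** Statements (A) and (B) imply Theorem 1, with the same $m$.

*Proof.* Since $\mathbb Ee^{-\ell^d\tau_1}=Z(\ell)$, statement (A) and Lemma 2.2 give
$$\mathbb P(\tau_u\le1)\le e^{-(\lambda+o(1))u^q}.$$
By (B′) and a union bound over (2.2), for large $u$,
$$\tfrac12\le Ce^{(\lambda+\varepsilon)u^q}\,\mathbb P\big(\Delta\ge(1+\varepsilon)^{-2/d}u\big).$$
Thus $\mathbb P(\Delta\ge u)\ge e^{-(\lambda+o(1))u^q}$. In particular $\lambda>0$, by (1.1).

Splitting $[0,1]$ into $n$ equal parts and using (K1), we get
$$\mathbb P(\Delta\ge u)\le n^2\,\mathbb P(|\eta(1)|\ge(1-2\varepsilon)u)+n\,\mathbb P(\Delta\ge\varepsilon n^{1/d}u).$$
For large fixed $n$, the last term is $O(e^{-(\lambda+1)u^q})$ by (1.1). Since $|\eta(1)|\le\max_{[0,1]}|\eta|\le\Delta$, all three variables have tail rate $\lambda$. Finally,
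$$Z(r)\ge e^{-mr/d}\,\mathbb P(\tau_r\le mr/d)=e^{-(m+o(1))r}.\qquad∎$$

Once Theorem 1 is known, we will prove a third estimate.

* **(C)** For every small $\varepsilon>0$ and either choice of sign, there are deterministic radii with $\log r_k\sim\pm k^{1+\varepsilon}$ such that, almost surely, for infinitely many $k$,
$$\tau_{r_k}\le(r_k/v_k)^d,\qquad v_k=(1-C\varepsilon)c_*(\log k)^{1/q}.$$

Sections 3 and 4 prove (A), (B) and (C) in the two cases. Section 5 deduces Theorems 2 and 3.

## 3. Case I: ordinary SLE

### 3.1 Standard facts

Put $\beta=8/\kappa-1>0$. A *configuration* is a simply connected domain $D\subsetneq\mathbb C$ with two distinct prime ends, a start and a target. We run chordal SLE$_\kappa$ in it. Natural time inside $D$ is Minkowski content [LR], [Z1, Lemma 2.6]. The *current domain* is the complementary component in which the rest of the curve evolves.

We use the boundary estimate of [AK]. For SLE in $(\mathbb H,0,\infty)$,
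$$\mathbb P(\text{the curve hits }B(\pm1,r))\le Cr^\beta. \tag{3.1}$$

**Radial time.** Mark a point $z\in D$, and let $s$ be the decrease in the logarithm of the conformal radius seen from $z$. Let $\Phi_s$ map $\mathbb D$ onto the current domain, sending $0$ to $z$ and $1$ to the target. Write $e^{i\Theta_s}$ for the preimage of the tip, with $\Theta_s\in(0,2\pi)$. By [SW],
$$d\Theta_s=\tfrac{\kappa-4}{2}\cot(\Theta_s/2)\,ds+\sqrt\kappa\,dB_s. \tag{3.2}$$
This holds until $\Theta$ reaches $\{0,2\pi\}$, when the curve ends or disconnects $z$ from the target. Moreover,
$$\Phi_s(w)=\Phi_0\big(g_s^{-1}(e^{iO_s}w)\big),\qquad O_s=-\int_0^s\cot(\Theta_t/2)\,dt, \tag{3.3}$$
where $g_s$ is the radial Loewner flow driven by $e^{iW}$, with $W=O+\Theta$.

Put $S=\sin(\Theta/2)$. This is the sine of the argument of the image of $z$ when the current configuration is mapped to $(\mathbb H,0,\infty)$.

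**The whole-plane curve.** We use two descriptions of $\eta|_{[0,\infty)}$; see [Z1], [Z2, Sections 2.1 and 4] and [MS, Section 2.1].

Conditionally on $\eta|_{(-\infty,0]}$, it is a chordal SLE$_\kappa$ from $0$ to $\infty$ in a complementary component of the past.

Unconditionally, it is a whole-plane SLE$_\kappa(2)$. Parametrize it by the logarithm $s\in\mathbb R$ of its capacity. The angle between the tip and the force point, seen from $\infty$, is then the stationary diffusion
$$d\Theta_s=2\cot(\Theta_s/2)\,ds+\sqrt\kappa\,dB_s, \tag{3.4}$$
with density $p(\theta)\propto\sin^{8/\kappa}(\theta/2)$. By [Z2, Proposition 4.2], there is $t_0$ such that its transition density satisfies
$$p_t(x,y)\ge c\,p(y)\qquad(t\ge t_0). \tag{3.5}$$
The law (3.4) is obtained from (3.2) by weighting with the usual Green's function martingale
$$M_s=e^{(2-d)s}S_s^{\beta}, \tag{3.6}$$
which is set to zero once $\Theta$ reaches $\{0,2\pi\}$. This follows from Itô's formula and Girsanov's theorem.

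### 3.2 The rate in the best domain

Let $0<r<R$, and consider a configuration with $B(0,R)\subset D$. Let $X(R,r)$ be the natural time spent in $B(0,R)$ before hitting $\bar B(0,r)$. Set $X(R,r)=\infty$ if that disc is never hit. Define
$$Y(R,r)=\sup\mathbb Ee^{-X(R,r)},$$
where the supremum is over all such configurations.

**Lemma 3.1.** There is $m\in[0,\infty)$ such that (A) holds and, for all fixed $x>y>0$,
$$Y(x\ell,y\ell)=e^{-(m(x-y)+o(1))\ell}\qquad(\ell\to\infty). \tag{3.7}$$

*Proof.* The domain Markov property at the first hit of $\bar B(0,r')$ gives
$$Y(R,r)\le Y(R,r')\,Y(r',r),\qquad r<r'<R. \tag{3.8}$$
For $r,\ell>1$, cover $\partial B(0,r)$ by at most $Cr$ unit discs with centres $w$ on that circle. Each $B(w,\ell)$ lies in $B(0,r+\ell)$, so
$$Y(r+\ell,r)\le Cr\,Y(\ell,1). \tag{3.9}$$
Lemma 2.1 now shows that $-\ell^{-1}\log Y(\ell,1)$ converges to some $m\in[0,\infty]$.

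To prove (A), stop $\eta|_{[0,\infty)}$ at capacity time $s=0$. Its hull contains $0$ and lies in $\bar B(0,4)$. Let $\mathbb E^{\rm ch}$ refer to chordal SLE in the complement of this hull in $\widehat{\mathbb C}$, from the tip to the force point, killed when it disconnects $\infty$. Let $T_r$ be its natural hitting time of radius $r$, counted from the hitting time of radius $5$. Set $T_r=\infty$ if radius $r$ is not reached.

Until radius $R$ is reached, the capacity time is at most $\log R$. So (3.6) gives, for $R>5$,
$$Z(R)\le R^{2-d}\,\mathbb E\big[S_0^{-\beta}\,\mathbb E^{\rm ch}e^{-T_R}\big]. \tag{3.10}$$
The stationary density $p$ shows that $\mathbb ES_0^{-\beta}<\infty$.

Fix $\varepsilon>0$ and a large integer $N$, and write $R=N\ell$. Suppose the chordal curve reaches radius $k\ell$, where $k<N$. Its current domain then contains $\{|z|>k\ell\}$ and omits $0$. Cover the circle of radius $(k+1)\ell$ by $CR$ unit discs with centres $w$ on it. The Möbius map
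$$J(z)=(1-\varepsilon)\,w(z-w)/z$$
sends the current domain into $\mathbb C$. For $k\ge k_0(\varepsilon)$, we have $|J'|\le1$ on $B(w,\ell)$ and $J(B(w,\ell))\supset B(0,(1-2\varepsilon)\ell)$. The time needed to reach $\bar B(w,1)$ is therefore at least the variable $X((1-2\varepsilon)\ell,1)$ of the image curve.

Summing over $w$ and iterating over $k$ gives
$$\mathbb E^{\rm ch}e^{-T_R}\le\big(CR\,Y((1-2\varepsilon)\ell,1)\big)^{N-k_0}.$$
With (3.10), this yields
$$\limsup_{R\to\infty}R^{-1}\log Z(R)\le-m(1-2\varepsilon)(1-k_0/N).$$
Thus $m<\infty$ by (2.1). Letting $N\to\infty$ and then $\varepsilon\to0$ proves (A).

The upper bound in (3.7) follows from (3.9). The lower bound follows from $Y(x\ell,y\ell)\ge Y(x\ell,1)/Y(y\ell,1)$, which is (3.8). ∎

For the rest of this section, $m$ is this constant and $\lambda$ is given by (1.5). We next show that a near-optimal crossing can be made before the angle becomes too small.

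**Lemma 3.2.** For every $\varepsilon\in(0,1/2)$ there is $\alpha>0$ such that the following holds for all large $u$. There is a configuration with $\operatorname{dist}(0,\partial D)=1$ and marked point $0\in D$ in which, with probability at least $e^{-(\lambda+\varepsilon)u^q}$, the curve has a segment that

* is $(1-\varepsilon)u$-fast, lies in $\bar B(0,1-\alpha)$, and has span at least $1/4$;
* ends before the first time $\zeta$ at which $S\le\delta:=e^{-\varepsilon u^q}$.

*Proof.* Write $X=X(1,1/2)$ and $E=\{X\le(2u)^{-d}\}$. By scaling, $\sup\mathbb Ee^{-(2\ell)^dX}=Y(2\ell,\ell)$. So (3.7) and Lemma 2.2 give
$$\sup\mathbb P(E)=e^{-(\lambda+o(1))u^q}. \tag{3.11}$$
By stopping at the first hit of $\bar{\mathbb D}$, we may restrict the supremum to configurations with $\operatorname{dist}(0,\partial D)=1$.

Fix a large $N$ and put $r_k=1-k/(2N)$. Let $\sigma_0=0$, and let $\sigma_k$ be the hitting time of $\bar B(0,r_k)$ for $1\le k\le N$. For $0\le k\le N-2$, put
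$$A_k=\{\sigma_k\le\zeta\le\sigma_{k+1},\ \sigma_{k+2}<\infty\}.$$

If $\zeta\le\sigma_{k+1}$, the current domain at time $\zeta$ contains $B(0,r_{k+1})$. Map the current configuration to $(\mathbb H,0,\infty)$ by a map $f$ with $|f(0)|=1$. Then $\operatorname{Im}f(0)\le\delta$. By the Schwarz–Pick lemma, $f(\bar B(0,r_{k+2}))$ lies within distance $C_N\delta$ of $1$ or of $-1$. By (3.1), the conditional probability of $\sigma_{k+2}<\infty$ is at most $C_N\delta^\beta$.

Use this bound for the crossings numbered $k$ and $k+1$, and the definition of $Y$ for the others. The Markov property gives
$$\mathbb E[e^{-(2\ell)^dX};A_k]\le C_N\delta^\beta\prod_{\substack{0\le j<N\\ j\ne k,k+1}}Y(2\ell r_j,2\ell r_{j+1})\le\delta^\beta e^{-(m(1-2/N)+o(1))\ell}.$$
If $m>0$, take $\ell=x_*^{1/d}u^q$ as in Lemma 2.2, so that $m\ell=q\lambda u^q$. Markov's inequality yields
$$\mathbb P(E\cap A_k)\le\exp\big(-(\lambda+\beta\varepsilon-2q\lambda/N+o(1))u^q\big),$$
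uniformly in the configuration. If $m=0$, the same bound follows from $\mathbb P(A_k)\le C_N\delta^\beta$.

Choose $N$ with $2q\lambda/N<\beta\varepsilon$ and $2/N<\varepsilon$. By (3.11), some configuration satisfies
$$\mathbb P(E,\ \zeta>\sigma_{N-1})\ge e^{-(\lambda+\varepsilon)u^q}.$$
On this event, take the segment that ends at $\sigma_{N-1}$ and starts at the last previous visit to $\partial B(0,r_1)$. It lies in $\bar B(0,r_1)$, has span at least $\frac12(1-2/N)$, and has duration at most $(2u)^{-d}$. Take $\alpha=1/(2N)$. ∎

### 3.3 Reproducing an arbitrary configuration

Let $\mathcal S$ be the class of univalent functions $F$ on $\mathbb D$ with $F(0)=0$ and $F'(0)=1$. It is compact for locally uniform convergence. Fix a metric $\mathsf d$ for this topology.

Consider SLE in $(\mathbb H,0,\infty)$ with marked point $i$, so that $\Theta_0=\pi$. Put
$$F_s=(\Phi_s-i)/\Phi_s'(0)\in\mathcal S.$$

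**Lemma 3.3.** Given $\varepsilon>0$ and $T_0>0$, there are $c>0$ and $T_1<\infty$ with the following property. For every $F\in\mathcal S$ and $\theta\in(0,2\pi)$, with probability at least $c$ there is $s\in[T_0,T_1]$ such that
$$\mathsf d(F_s,F)\le\varepsilon,\qquad\Theta_s=\theta,\qquad\min_{[0,s]}S\ge\min(c,\sin(\theta/2)).$$

*Proof.* By compactness of $\mathcal S$, we may let the constants depend on $F$, provided they do not depend on $\theta$. We treat $\theta\le\pi$. For $\theta\ge\pi$, exchange the endpoints $0$ and $2\pi$ in Steps 2 and 3.

Formula (3.3) defines $(F_s)$ for any continuous path in $(0,2\pi)$ in place of $\Theta$. On bounded time intervals, $(F_s)$ depends continuously on the path. For $s'>s$ we have $\Phi_{s'}=\Phi_s\circ G$, where $G:\mathbb D\to\mathbb D$ fixes $0$ and
$$G'(0)=e^{-(s'-s)+i(O_{s'}-O_s)}.$$
By normality and the Schwarz lemma, $G$ is close to the identity when $G'(0)$ is close to $1$. Hence
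$$\mathsf d(F_{s'},F_s)\to0\quad\text{uniformly as}\quad(s'-s)+|O_{s'}-O_s|\to0. \tag{3.12}$$

*Step 1: a deterministic path that approximates $F$.* By Loewner's theorem [D, Chapter 3], single-slit maps are dense in $\mathcal S$, and each is a limit of normalized solutions of the reverse radial Loewner equation. Reversing time, we can therefore find arbitrarily large $T$ and a continuous $W$ on $[0,T]$ for which $e^Tg_T^{-1}$ is arbitrarily close to $F$.

By Gronwall's inequality, $g_T^{-1}$ is continuous under almost everywhere convergence of $W$. So we may take $W$ smooth, with $W_0=\pi$. Extend $W$ linearly over a further short time interval, on which it increases by $4\pi$.

Since $W$ is Lipschitz, the solution of
$$\vartheta'=W'+\cot(\vartheta/2),\qquad\vartheta_0=\pi,$$
stays in $(0,2\pi)$. It is the angle path corresponding to $W$, and $O=W-\vartheta$. During the extension, $O$ increases by more than $2\pi$. Stop at a time $T'$ in the extension at which $e^{iO_{T'}}=1$.

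The extension is short, so $e^{T'}g_{T'}^{-1}$ is still close to $F$. By (3.3), $F_{T'}=e^{T'}g_{T'}^{-1}+O(e^{-T'})$ on compact sets. We can thus arrange that $T'\ge T_0$ and $\mathsf d(F_{T'},F)<\varepsilon/4$.

*Step 2: the diffusion near zero.* Fix $0<\nu<\min(1,\beta)$. The generator $\mathcal L$ of (3.2) satisfies
$$\mathcal Lx^\nu=\tfrac{\kappa\nu}{2}(\nu-\beta+o(1))x^{\nu-2}\le-c\,(1+\cot(x/2))$$
on some interval $(0,x_0)$ with $x_0<\pi$. Let $U$ be the exit time of this interval. Optional stopping gives
$$x_0^\nu\,\mathbb P_x(\Theta_U=x_0)+c\,\mathbb E_x\int_0^U(1+\cot(\Theta_s/2))\,ds\le x^\nu.$$
By (3.12), we can therefore choose $x_1\in(0,x_0)$ with the following property. Starting from any angle at most $x_1$, with probability at least $1/2$ the angle reaches $0$ before $x_0$, while $F_s$ moves by at most $\varepsilon/4$.

*Step 3: passing through all angles.* Continue $\vartheta$ after time $T'$, linearly to $3\pi/2$ and then linearly to $x_1/2$. This continuation stays in a fixed compact subset of $(0,2\pi)$. If it is fast enough, $O$ barely changes, so $F_s$ moves by at most $\varepsilon/4$.

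By Girsanov's theorem, $\Theta$ has positive probability of staying in any prescribed uniform neighbourhood of the whole path $\vartheta$. Take a small neighbourhood, and then require the event of Step 2. The resulting event has positive probability and does not depend on $\theta$.

On this event, after time $T'$ the angle takes every value in $(0,\pi]$ within bounded time, while $\mathsf d(F_s,F)\le\varepsilon$. The angle is bounded away from $2\pi$ throughout, and away from $0$ while it follows $\vartheta$. The first time after $T'$ at which it equals $\theta$ has all the required properties. ∎

**Proposition 3.4.** For every small $\varepsilon>0$ there is $c>0$ such that the following holds for all large $u$. With probability at least $e^{-(\lambda+\varepsilon)u^q}$, SLE in $(\mathbb H,0,\infty)$ completes a $u$-fast segment in $B(i,\varepsilon)$, of span at least $c$, before leaving $B(0,e^{\varepsilon u^q})$.

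*Proof.* Take $\alpha$, $\delta$ and the configuration from Lemma 3.2. Let $\phi:\mathbb D\to D$ send $0$ to $0$, $1$ to the target, and $e^{i\theta}$ to the start. Then $\sin(\theta/2)>\delta$ and $1\le|\phi'(0)|\le4$. By the Schwarz lemma, $|\phi^{-1}(z)|\le|z|$ on $\mathbb D$.

Apply Lemma 3.3 to $F=\phi/\phi'(0)$ and $\theta$, with $4e^{-T_0}<\varepsilon$ and with a sufficiently small tolerance depending only on $\alpha$ and $\varepsilon$. Let $\sigma$ be the first time with the properties in that lemma. It is a stopping time, and it is finite with probability bounded below independently of $u$.

On this event, $\Psi=\Phi_\sigma\circ\phi^{-1}$ maps our configuration exactly onto the current one and sends $0$ to $i$. Also,
$$\tfrac12e^{-T_1}\le|\Psi'(0)|\le2e^{-T_0},\qquad \frac{\Psi'}{\Psi'(0)}=\frac{F_\sigma'}{F'}\circ\phi^{-1}.$$
By the choice of tolerance, the last ratio is within $\varepsilon$ of $1$ on $\bar B(0,1-\alpha)$.

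Now use the Markov property, Lemma 3.2 and (K4). With probability at least $ce^{-(\lambda+\varepsilon)u^q}$, the curve completes a $(1-3\varepsilon)u$-fast segment in $B(i,\varepsilon)$, of span at least $c$, with $S\ge\delta$ from time zero until the end of the segment.

In half-plane capacity time $t$, the imaginary part $y_t$ of the chordal Loewner flow started at $i$ satisfies $\partial_t(y_t^2)=-4S^2$. So the segment ends by capacity time $\delta^{-2}/4$. The radius of the hull at time $t$ is at most a constant times $\sqrt t$ plus a constant times the running maximum of the absolute value of the driving function. The probability of leaving $B(0,\delta^{-2})$ by time $\delta^{-2}/4$ is therefore at most $Ce^{-c\delta^{-2}}$, which is negligible. ∎

### 3.4 Proof of (B)

For each integer $k\ge0$, given $\eta|_{(-\infty,k]}$, the future is chordal SLE in a domain $D_k$. Choose a conformal map $\phi_k$ from $(\mathbb H,0,\infty)$ onto this configuration such that
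$$\phi_k(\mathbb H\cap\mathbb D)\subset B(\eta(k),1/2).$$
This is possible because $\partial D_k$ is locally connected. We use the same measurable rule, applied to the recentred past, for every $k$.

Call $k$ *good* if
$$|\phi_k'(i)|\ge1/A\qquad\text{and}\qquad\#\{j\in\mathbb Z:\ j\le k,\ |\eta(j)-\eta(k)|\le2\}\le A.$$
This depends only on the past at time $k$. By (K1) and (K2), the probability $b_A$ that $k$ is not good is independent of $k$ and tends to zero as $A\to\infty$.

We run successive trials. The first starts at the first good integer. A trial started at $k$ ends when $\eta$ exits $B(\eta(k),1)$. The next trial starts at the first good integer at or after that time.

Put $y=e^{-\varepsilon u^q}$. A trial started at $k$ *succeeds* if the image of the future under $\phi_k^{-1}$ completes, before leaving $\mathbb D$, a $u$-fast segment in $B(iy,\varepsilon y)$ of span at least $cy$. Success is determined by the end of the trial. By Proposition 3.4 and scaling, its conditional probability given the past is at least $e^{-(\lambda+\varepsilon)u^q}$.

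Koebe's distortion theorem gives $|\phi_k'(iy)|\ge cy/A$, and $|\phi_k'/\phi_k'(iy)-1|\le C\varepsilon$ on $B(iy,\varepsilon y)$. By (K4), a success produces a $(1-C\varepsilon)u$-fast segment of $\eta$ with span at least $cy^2/A$.

Let $n=\lceil e^{(\lambda+2\varepsilon)u^q}\rceil$. By Markov's inequality, with probability at least $1-2b_A$, at least half the integers in $[0,n)$ are good. Every good integer belongs to some trial. A trial contains at most $A$ good integers, as one sees by applying the definition to the last of them. So on this event, at least $J=\lfloor n/(2A)\rfloor-1$ trials end by time $n$.

The probability that the first $J$ trials take place and all fail is at most $(1-e^{-(\lambda+\varepsilon)u^q})^J$, which tends to zero. Rescale $[0,n]$ to $[0,1]$. With probability at least $1-2b_A-o(1)$, we obtain a $(1-C\varepsilon)u$-fast segment of span at least $cy^2n^{-1/d}/A$. Since $A$ is arbitrary, (B) follows.

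By Lemma 2.3, Theorem 1 holds in Case I.

### 3.5 Proof of (C)

View $\eta|_{[0,\infty)}$ as whole-plane SLE$_\kappa(2)$. Let $f_s$ map $\{|z|>1\}$ onto the complement of its hull at capacity time $s$, fixing $\infty$ and sending $1$ to the force point. Let $\gamma^s$ be the preimage of the future curve. Its driving function at time $t$ is
$$\Theta_{s+t}-\int_s^{s+t}\cot(\Theta_v/2)\,dv.$$
So $\gamma^s$, stopped at radius $R$, is determined by $\Theta|_{[s,s+\log R]}$.

The map $f_s$ omits $0$. Koebe's theorems, applied to $1/f_s(1/z)$, give $K=K(\varepsilon)$ such that
$$\frac{|f_s(z)|}{e^s|z|},\ \frac{|f_s'(z)|}{e^s}\in\Big(\frac1{1+\varepsilon},1+\varepsilon\Big)\ \text{ for }|z|>K,\qquad|f_s(z)|\le2Ke^s\ \text{ for }1<|z|\le K. \tag{3.13}$$

Put
$$s_k=\pm k^{1+\varepsilon},\qquad R_k=e^{k^\varepsilon/2},\qquad u_k=(1+\varepsilon)^{-3}c_*(\log k)^{1/q}.$$
Let $G_k$ be the event that $\gamma^{s_k}$ spends natural time at most $(R_k/u_k)^d$ in $\{|z|>K\}$ before reaching radius $R_k$. For large $k$, (3.13) shows that this time is at most $(1+\varepsilon)^de^{-ds_k}\tau_{(1+\varepsilon)R_ke^{s_k}}$. By scaling and Theorem 1,
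$$\mathbb P(G_k)\ge\mathbb P(\tau_{(1+\varepsilon)^2u_k}\le1)=k^{-(1+\varepsilon)^{-q}+o(1)}.$$
Thus $\sum_k\mathbb P(G_k)=\infty$.

For large $k$, the intervals $[s_k,s_k+\log R_k]$ are separated by more than $t_0$. Condition successively in chronological order and use (3.5). For large $k_0$ and any $k_1>k_0$,
$$\mathbb P\Big(\bigcap_{k=k_0}^{k_1}G_k^c\Big)\le\prod_{k=k_0}^{k_1}(1-c\,\mathbb P(G_k)).$$
Hence infinitely many $G_k$ occur, almost surely.

By (K2) and Borel–Cantelli, for all large $k$ the total time that $\eta|_{[0,\infty)}$ spends in $\bar B(0,2Ke^{s_k})$ is at most $R_ke^{ds_k}$. Put $r_k=R_ke^{s_k}/(1+\varepsilon)$. On $G_k$, for large $k$, (3.13) gives
$$\tau_{r_k}\le(1+\varepsilon)^d(R_ke^{s_k}/u_k)^d+R_ke^{ds_k}\le\big((1+\varepsilon)^3r_k/u_k\big)^d.$$
This proves (C).

## 4. Case II: space-filling SLE

In this section $d=q=2$.

### 4.1 Standard facts

The curve is a function of a whole-plane Gaussian free field (GFF) $h$, taken modulo $2\pi\chi$, where $\chi=\sqrt\kappa/2-2/\sqrt\kappa$ [MS]. The construction commutes with translations and dilations. In particular, a fixed point $z$ is almost surely visited at a unique time $t_z$, and $\eta(t_z+\cdot)-z$ has the law of $\eta$. We write $\tau_r^z$ and $\Delta^z$ for the variables $\tau_r$ and $\Delta$ of this shifted curve.

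**(G1) Locality** [GMS, Lemma 2.4]. The segments of $\eta$ contained in a given compact set are determined, up to time shift, by the restriction of $h$ to any given open neighbourhood of that set.

**(G2) Exploration** [GHM, Lemma 3.2]; see also [HY, Lemma 2.6 and the paragraphs after it]. Let $\mathcal F_r$ be generated by $\eta|_{[0,\tau_r]}$ and the field on its trace. Let $D$ be the component of $\widehat{\mathbb C}\setminus\eta[0,\tau_r]$ containing $\infty$. Given $\mathcal F_r$, the field in $D$ is a zero-boundary GFF plus a harmonic function $\mathfrak h$, which has flow-line boundary values on four arcs.

Explicitly, let $g:D\to\{|z|>1\}$ be conformal and fix $\infty$. Then $\mathfrak h=\mathfrak b\circ g-\chi\arg g'$. The boundary values of $\mathfrak b$ are $\chi$ times the winding of the circle plus a constant on each arc, and the jumps between arcs depend only on $\kappa$. So $\mathfrak b$ has bounded oscillation. The gradient estimate for harmonic functions and Koebe's bound on $g''/g'$ give
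$$|\nabla\mathfrak h(z)|\le C/\operatorname{dist}(z,\partial D),\qquad C=C(\kappa). \tag{4.1}$$

**(G3) Markov property** [MS, Section 2.2]. In a deterministic domain $D\subset\widehat{\mathbb C}$ with nonpolar complement, $h=h_D^0+\mathfrak h_D$. Here $\mathfrak h_D$ is harmonic and determined by the field outside $D$, and $h_D^0$ is a zero-boundary GFF independent of the field outside $D$. The zero-boundary parts in disjoint discs are independent. For $D=B(z,R)$,
$$\mathfrak h_D(z+Rw)-\mathfrak h_D(z)=\operatorname{Re}\sum_{n\ge1}n^{-1/2}\xi_nw^n, \tag{4.2}$$
where the real and imaginary parts of the $\xi_n$ are independent standard normal variables.

Shrinking $D$ adds an independent centred term to the harmonic part. So (4.2) implies, for general $D$,
$$\mathbb E|\nabla\mathfrak h_D(z)|^2\le2/\operatorname{dist}(z,\partial D)^2. \tag{4.3}$$

**(G4) Shifts.** Let $\|\cdot\|_\nabla$ be the Dirichlet norm. For a measurable functional $0\le\Xi\le1$, a function $f\in C_c^\infty(D)$ and $\alpha\in(0,1)$, the Cameron–Martin formula and Hölder's inequality give
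$$\mathbb E\,\Xi(h_D^0+f)\le e^{\|f\|_\nabla^2/(2\alpha)}\big(\mathbb E\,\Xi(h_D^0)\big)^{1-\alpha}. \tag{4.4}$$
Comparisons of this kind appear in [HS, Lemma 2.1] and [HY, Section 5.3]. We will take $\alpha$ small.

### 4.2 Proof of Theorem 1

Let $r$ and $\ell$ be large, and put $b=\ell^{5/6}$ and $L=\ell+5b$. For $w\in\mathbb C$, let $X_w$ be the infimum of the durations of the segments of $\eta$ that lie in $\bar B(w,\ell+2b)$ and have span at least $\ell+b$. By (G1), $e^{-X_w}$ is a functional $\Xi$ of the field in $B(w,\ell+3b)$.

*Step 1: an unconditional bound.* We claim that
$$\mathbb Ee^{-X_w}\le C\ell^2Z(\ell). \tag{4.5}$$
Let $\eta|_{[s,t]}$ be a segment as above. The set $\eta[s-1,s]$ has area one. Almost every $z$ in it satisfies $t_z\in[s-1,s]$, and hence $|z-\eta(s)|\le\Delta^z$.

If $\Delta^z\le b$, then $|z-w|\le\ell+3b$ and $\tau_\ell^z\le t-s+1$. Otherwise $\Delta^z\ge\max(b,|z-w|-\ell-2b)$. Integrating over $z$ gives
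$$e^{-X_w-1}\le\int_{B(w,\ell+3b)}e^{-\tau_\ell^z}\,dz+\int_{\mathbb C}\mathbf 1\{\Delta^z\ge\max(b,|z-w|-\ell-2b)\}\,dz.$$
By (1.1), the right side has expectation at most $C\ell^2(Z(\ell)+e^{-cb^2})$. Since $b^2=\ell^{5/3}$, (2.1) gives (4.5).

*Step 2: a conditional bound.* Let $|w|=r+L$, and fix a realization $(D,\mathfrak h)$ in (G2). Then $B(w,L)\subset D$. Decompose an independent whole-plane field in $D$ as $h_D^0+\mathfrak h_D$. Put $f=\mathfrak h-\mathfrak h_D$, choosing the additive multiple of $2\pi\chi$ so that $|f(w)|\le2\pi\chi$.

By (4.1) and (4.3), $\mathbb E|\nabla f|^2\le Cb^{-2}$ at every point of $B(w,\ell+4b)$. Integrating along radii gives $\mathbb Ef^2\le C(\ell/b)^2$ there. Let $\varphi$ be a smooth cutoff supported in this disc, equal to one on $B(w,\ell+3b)$, with $|\nabla\varphi|\le2/b$. Then
$$\mathbb E\|\varphi f\|_\nabla^2\le C(\ell/b)^4=C\ell^{2/3}.$$
By Markov's inequality, some realization of $\mathfrak h_D$ satisfies both
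$$\|\varphi f\|_\nabla^2\le C\ell^{2/3}\qquad\text{and}\qquad\mathbb E[\Xi(h_D^0+\mathfrak h_D)\mid\mathfrak h_D]\le3\,\mathbb Ee^{-X_w}.$$
Apply (4.4) to the shift $\varphi f$, with $\alpha=\ell^{-1/6}$. Using (4.5) and then (2.1),
$$\mathbb E[e^{-X_w}\mid\mathcal F_r]\le e^{C\ell^{5/6}}\big(C\ell^2Z(\ell)\big)^{1-\alpha}\le e^{C\ell^{5/6}}Z(\ell).$$

*Step 3: iteration.* Cover $\partial B(0,r+L)$ by $C(r+\ell)$ unit discs with centres $w$ on it. If $\eta(\tau_{r+L})\in\bar B(w,1)$, consider the segment since the last visit to $\partial B(w,\ell+2b)$. It shows that $\tau_{r+L}-\tau_r\ge X_w$. Summing over $w$ gives
$$Z(r+L)\le(r+\ell)\,e^{C\ell^{5/6}}Z(r)Z(\ell).$$
By Lemma 2.1 and (2.1), $Z(r)=e^{-(m+o(1))r}$ for some $m\in(0,\infty)$. This proves (A). Lemma 2.2 also gives
$$\mathbb P(\tau_u\le1)=e^{-(\lambda+o(1))u^2}. \tag{4.6}$$

To prove (B), we need a conditional lower bound.

**Lemma 4.1.** Given $\varepsilon>0$, there are $K_0$ and $c>0$ such that the following holds for $K\ge K_0$. Let $D=B(z,Kr)$, and define
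$$\mathcal T=\Big\{\sup_{B(z,3r)}|\nabla\mathfrak h_D|\le1/r\Big\}.$$
Then $\mathbb P(\mathcal T^c)\le Ce^{-cK^2}$. Moreover, every event $E$ determined by the field in $B(z,2r)$ satisfies
$$\mathbb P(E\mid\text{the field outside }D)\ge c\,\mathbb P(E)^{1+\varepsilon}\quad\text{on }\mathcal T.$$

*Proof.* We may take $z=0$ and $r=1$. For $K\ge6$, (4.2) gives
$$V:=\sup_{B(0,3)}|\nabla\mathfrak h_D|\le\Gamma/K,\qquad\Gamma=\sum_{n\ge1}n^{1/2}2^{1-n}|\xi_n|.$$
The variable $\Gamma$ has a Gaussian tail, which proves the first claim.

Normalize so that $|\mathfrak h_D(0)|\le2\pi\chi$. Fix a smooth cutoff $\varphi$ supported in $B(0,3)$ and equal to one on $B(0,2)$. Then $\|\varphi\mathfrak h_D\|_\nabla^2\le C(1+V^2)$.

Choose $\alpha$ with $(1-\alpha)^{-2}=1+\varepsilon$, and put $p_0=\mathbb P(h_D^0\in E)$. For $K\ge K_0(\alpha)$, (4.4) gives
$$\mathbb P(E)\le p_0^{1-\alpha}\,\mathbb Ee^{C(1+\Gamma^2/K^2)/\alpha}\le C_\alpha p_0^{1-\alpha}.$$
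On $\mathcal T$, (4.4) with the opposite shift gives $p_0\le C_\alpha\mathbb P(E\mid\mathfrak h_D)^{1-\alpha}$. Combining the two inequalities proves the lemma. ∎

**Proof of (B).** Fix $K\ge K_0$ and put $n=\lceil e^{(1+2\varepsilon)\lambda u^2}\rceil$. Choose $n$ discs $B(z_j,K)$ with disjoint closures inside $B(0,CK\sqrt n)$. Let $E_j=\{\tau_1^{z_j}\le u^{-2}\}$. By (G1), $E_j$ is determined by the field in $B(z_j,2)$.

Given the field outside all the discs, the events $E_j$ are independent. With probability at least $1-Ce^{-cK^2}$, at least half the discs satisfy $\mathcal T$ with $r=1$. For these discs, Lemma 4.1 and (4.6) bound the conditional probability of $E_j$ below by $e^{-((1+\varepsilon)\lambda+o(1))u^2}$. So some $E_j$ occurs with probability at least $1-Ce^{-cK^2}-o(1)$. This gives a $u$-fast segment of span one.

By (K2), with probability tending to one, all visits to $B(0,CK\sqrt n)$ occur during $[-un,un]$. Shift and rescale this interval to $[0,1]$. The span becomes $(2un)^{-1/2}$. Since $K$ is arbitrary, (B) follows. ∎

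By Lemma 2.3, Theorem 1 holds in Case II.

### 4.3 Proof of (C)

Put
$$r_k=e^{\pm k^{1+\varepsilon}},\qquad\delta_k=e^{-k^\varepsilon/2},\qquad u_k=(1+\varepsilon)^{-1}c_*\sqrt{\log k}.$$
Let $E_k$ be the event that some segment of $\eta$ in $\{\delta_kr_k\le|z|\le r_k\}$ runs from the inner circle to the outer circle in time at most $(r_k/u_k)^2$. Then $\mathbb P(E_k)\ge\mathbb P(\tau_{u_k}\le1)$, so (4.6) gives $\sum_k\mathbb P(E_k)^{1+\varepsilon}=\infty$.

By (G1), $E_k$ is determined by the field in $\{\delta_kr_k/2<|z|<2r_k\}$. If $j,k$ are large and $r_j>r_k$, then $\delta_jr_j/2>kr_k$. So $E_j$ is determined by the field outside $B(0,kr_k)$.

Let $\mathcal T_k$ be the event in Lemma 4.1 for $z=0$, $r=r_k$ and $K=k$. Conditioning successively in decreasing order of radius gives, for large $k_0$,
$$\mathbb P\Big(\bigcap_{k=k_0}^{k_1}(E_k^c\cap\mathcal T_k)\Big)\le\prod_{k=k_0}^{k_1}\big(1-c\,\mathbb P(E_k)^{1+\varepsilon}\big)\longrightarrow0\qquad(k_1\to\infty).$$
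By Borel–Cantelli, $\mathcal T_k$ holds for all large $k$. Hence infinitely many $E_k$ occur, almost surely.

By (K2), (1.1) and Borel–Cantelli, two further statements hold for all large $k$. First, every visit to $\bar B(0,\delta_kr_k)$ occurs at a time $t$ with $|t|\le\delta_kr_k^2$. Second, $\eta[-\delta_kr_k^2,0]\subset B(0,r_k)$. The crossing in $E_k$ therefore ends at a positive time, and
$$\tau_{r_k}\le\delta_kr_k^2+(r_k/u_k)^2=(1+o(1))(r_k/u_k)^2.$$
This proves (C).

## 5. Proofs of Theorems 2 and 3

The two cases are now treated together. The upper bounds follow the classical Brownian arguments of Orey and Taylor [OT] and Taylor [T].

### 5.1 Laws of the iterated logarithm

Let $a>c_*$ and $\rho\in(0,1)$. By Theorem 1,
$$\sum_{|n|\ge2}\mathbb P\big(\Delta([0,\rho^n])>a(\log|n|)^{1/q}\big)=\sum_{|n|\ge2}|n|^{-\lambda a^q+o(1)}<\infty.$$
Borel–Cantelli gives $c_2,c_3\le a\rho^{-1/d}$. Hence $c_2,c_3\le c_*$.

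For the lower bounds, use (C) and put $t_k=(r_k/v_k)^d$. Then $\log|\log t_k|\sim(1+\varepsilon)\log k$. The function $\omega(t)=t^{1/d}(\log|\log t|)^{1/q}$ is increasing near $0$ and near $\infty$. So for infinitely many $k$,
$$\frac{|\eta(\tau_{r_k})|}{\omega(\tau_{r_k})}\ge\frac{r_k}{\omega(t_k)}\ge(1-C\varepsilon)c_*.$$
The two choices of sign give $c_2=c_3=c_*$.

### 5.2 Variation

It suffices to take $I=[0,1]$. Fix $a>c_*$ and use the net (2.2). For $n\ge2$, call $I_{n,j}$ *bad* if it meets $[0,1]$ and $\Delta(I_{n,j})>a(\log n)^{1/q}$. By Theorem 1,
$$\mathbb E\sum_{I_{n,j}\text{ bad}}(\operatorname{diam}\eta(I_{n,j}))^d\le C\sum_n\mathbb E\big[\Delta^d;\ \Delta>a(\log n)^{1/q}\big]\le C\sum_nn^{-\lambda a^q+o(1)}<\infty. \tag{5.1}$$

Take a partition of mesh less than $\delta$. Assign to each of its intervals $J$ a net interval $I_{n,j}\supset J$ with $|I_{n,j}|\le(1+\varepsilon)^2|J|$. The assignment is injective because $(1+\varepsilon)^2<2$.

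Since $\psi(x)\le x^d$, the intervals assigned to bad net intervals contribute at most a tail of the random series in (5.1). This tail tends to zero almost surely as $\delta\downarrow0$, uniformly over partitions. Every other interval $J$ contributes at most
$$\psi\big(a|I_{n,j}|^{1/d}(\log n)^{1/q}\big)\le(1+o(1))(1+\varepsilon)^2a^d|J|.$$
Hence $c_0\le c_*^d$.

Conversely, use Section 5.1, stationarity and Fubini's theorem. Almost surely, for almost every $t\in(0,1)$ there are arbitrarily small $s>0$ with
$$\psi(|\eta(t+s)-\eta(t)|)\ge(1-\varepsilon)c_*^d\,s.$$
Vitali's covering theorem gives finitely many disjoint such intervals in $[0,1]$, each shorter than $\delta$, with total length at least $1-\varepsilon$. Complete them to a partition of mesh less than $\delta$. This shows that $c_0\ge(1-\varepsilon)^2c_*^d$. Thus $c_0=c_*^d$.

### 5.3 Modulus of continuity and fast times: upper bounds

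For $a'>0$, let $N_n$ be the number of level-$n$ net intervals that meet $[0,1]$ and satisfy $\Delta(I_{n,j})\ge a'(\log\rho^{-n})^{1/q}$. By Theorem 1,
$$\mathbb EN_n\le\rho^{-n(1-\lambda a'^q+o(1))}.$$

If $a'>c_*$, then almost surely $N_n=0$ for all large $n$. So $c_1\le(1+\varepsilon)^{2/d}a'$. It follows that $c_1\le c_*$, and that $\Lambda\le c_*$ everywhere.

Now let $a\le c_*$ and $a'<(1+\varepsilon)^{-2/d}a$. Every $a$-fast time in $[0,1]$ lies in infinitely many of the counted intervals. For $s>1-\lambda a'^q$, we have $\sum_nN_n\rho^{ns}<\infty$ almost surely. Letting $\varepsilon\downarrow0$ and $a'\uparrow a$, and using stationarity, gives
$$\dim_H\{\Lambda\ge a\}\le1-\lambda a^q. \tag{5.2}$$
By monotonicity, this holds almost surely for all $a\in(0,c_*]$ at once.

### 5.4 Modulus of continuity and fast times: lower bounds

We use the mass transference principle of Beresnevich and Velani [BV, Theorem 2], in the following form.

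> Let $f$ be continuous and increasing near $0$, with $f(0+)=0$ and $f(r)/r$ monotone. Let $x_i\in\mathbb R$ and $r_i\to0$. If $\limsup_i(x_i-f(r_i),x_i+f(r_i))$ has full Lebesgue measure, then $\mathcal H^f\big(I\cap\limsup_i(x_i-r_i,x_i+r_i)\big)=\mathcal H^f(I)$ for every interval $I$.

Here $\mathcal H^f$ is Hausdorff measure with gauge $f$. The principle lets us avoid correlation estimates altogether.

Fix $a\in(0,c_*)$ and put $s=1-\lambda a^q\in(0,1)$. Choose $\varepsilon_k\downarrow0$ such that $s_k:=1-(\lambda+\varepsilon_k)a^q>0$. For small numbers $\ell_k$ to be chosen, set
$$w_k=\ell_k^{s_k},\qquad u_k=a(\log1/\ell_k)^{1/q},\qquad r_k=\ell_k^{1+\varepsilon_k}.$$
Note that $w_ke^{-(\lambda+\varepsilon_k)u_k^q}=\ell_k$.

Call a time interval of length $w_k$ *successful* if it contains a $u_k$-fast segment of duration at least $\ell_k$. By (B′) and (K1), we can choose $\ell_k$ so small that each fixed interval of length $w_k$ is successful with probability at least $1-2^{-k}$. We also require
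$$\ell_k\le\ell_{k-1}^{\,k},\qquad\ell_k^{\varepsilon_k/d}\log(1/\ell_k)\le1/k. \tag{5.3}$$

In each successful interval $[jw_k,(j+1)w_k]\subset[-k,k]$, choose such a segment, say on $[x,x+\ell]$. Associate with it the interval $(x-r_k,x+r_k)$. Let $E$ be the set of times that lie in infinitely many of these associated intervals.

*Every $t\in E$ is $a$-fast.* Suppose $|t-x|<r_k$. By (1.3) and (5.3), $|\eta(t)-\eta(x)|=o(\ell_k^{1/d})$. Also $\ell_k\le\ell\le w_k\to0$, so $x+\ell-t=(1+o(1))\ell>0$. Therefore
$$|\eta(x+\ell)-\eta(t)|\ge(u_k-o(1))\ell^{1/d}\ge(a-o(1))\,\ell^{1/d}(\log1/\ell)^{1/q}.$$
Hence $\Lambda(t)\ge a$.

*The size of $E$.* Define $f(r_k)=2w_k$, and let $\log f$ be an affine function of $\log r$ between consecutive points $r_k$. By (5.3), the slopes tend to $s\in(0,1)$. Thus, near zero, $f$ is increasing, $f(r)/r$ is decreasing, and $f(r)=r^{s+o(1)}$.

Each enlarged interval $(x-f(r_k),x+f(r_k))$ contains the successful interval from which it came. By Borel–Cantelli and Fubini, almost surely almost every real number lies in infinitely many enlarged intervals. The mass transference principle gives
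$$\mathcal H^f(I\cap\{\Lambda\ge a\})=\infty\qquad\text{for every nontrivial interval }I.$$

By (5.2), the set $\{\Lambda>a\}$ is a countable union of sets of dimension less than $s$. It is therefore $\mathcal H^f$-null. Consequently $\mathcal H^f(I\cap\{\Lambda=a\})=\infty$, and
$$\dim_H(I\cap\{\Lambda=a\})=\dim_H(I\cap\{\Lambda\ge a\})=1-\lambda a^q.$$
Applying this to rational $a$ and using monotonicity gives the formula for $\{\Lambda\ge a\}$ simultaneously for all $a<c_*$. For $a=c_*$, the dimension is zero by (5.2).

Finally, each set $\{\Lambda\ge a\}$ is a $G_\delta$, because $\eta$ is continuous. We have shown that it is dense when $a<c_*$. By Baire's theorem, $\{\Lambda=c_*\}$ is dense. Thus $\max_I\Lambda=c_*$ for every nontrivial interval $I$, and so $c_1\ge c_*$. This completes the proofs of Theorems 2 and 3. ∎
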